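# Threshold policies for the slow server problem with general service times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the slow server problem with Poisson arrivals and two servers whose service times need not be exponential. The fast server never idles while a job waits, and a controller decides when to use the slow one. We prove that a threshold on the queue length, depending on the age of the fast service, minimises the discounted and the long-run average number of jobs in two cases. In the first, the fast service law is arbitrary and the slow one has a non-increasing density. In the second, the slow law is arbitrary and the fast one has an increasing failure rate. In particular, one exponential server is enough. Some such condition is needed: we construct bounded service laws for which no threshold policy is average-cost optimal.

## 1. Introduction

Let jobs arrive at a queue according to a Poisson process $(A_t)$ with rate $\lambda>0$, and let two servers process them without preemption. Service times at server $i$ have law $G_i$ on $(0,\infty)$ and mean $m_i$. They are independent of each other and of the arrivals, and are not known in advance. Server 1, the fast one, takes a job whenever it is free and a job is waiting. We call this server together with the queue *station 1*. Its state is $X_t=(n_t,a_t)$, where $n_t\ge1$ is the number of jobs in the station and $a_t$ is the age of the current service. We write $X_t=0$ and $n_t=0$ when the station is empty.

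Server 2 is operated by impulses. When it is free and $n_t\ge2$, the controller may transfer a waiting job to it, which shifts $x=(n,a)$ to $x-1:=(n-1,a)$. A *strategy* $\pi$ is a sequence of such transfer times $\tau_1<\tau_2<\dots$ which are stopping times of the observed history. A transfer that coincides with an arrival or a completion is made just after it. With $N_t$ the total number of jobs in the system, we minimise
$$J_\alpha(x,\pi)=\mathbb E\int_0^\infty e^{-\alpha t}N_t\,dt,\qquad J(\pi)=\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^tN_s\,ds. \tag{1.1}$$
For $J_\alpha$, station 1 starts at $x$ and server 2 is free. For $J$, the system starts empty.

A *stationary* strategy makes a transfer as soon as server 2 is free and $X_t$ lies in a set $\Gamma$. So that this time is attained, $\Gamma$ is required to be closed under decreasing limits in $a$. It is a *threshold strategy* if $\Gamma=\{(n,a):n\ge\theta(a)\}$ for some function $\theta$ with values in $\{2,3,\dots,\infty\}$.

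For exponential servers, Lin and Kumar [7] proved that a threshold strategy is optimal, and that nothing is lost by keeping the faster server busy. Shorter proofs were given in [12] and [6]. Viniotis and Ephremides [11] extended the theorem to more general arrival streams and to Erlang-type service. Batch arrivals, geometric service and random environments are treated in [5], and jobs of fixed size in [4]. Service times with ageing properties were studied for a fixed set of jobs, without arrivals, in [9, 15]. To our knowledge it has remained open whether the Lin–Kumar theorem holds for general service laws, even when one of the two servers is exponential. The extension to more than two exponential servers is a separate question [14, 2], recently answered for one fast and two identical slow servers [13]. We do not address it.

The classical proofs compare two copies of the system which differ by one job. Once the smaller copy empties, the two copies start their services at different times, and without lack of memory the comparison breaks down. We work instead with a penalised Bellman equation [1, 3] and let the discount vanish, as in ergodic impulse control [10]. As in Palczewski and Stettner [8], we subtract the potential of the running cost, which leaves a stopping problem whose running cost has one sign. We then measure how far the solution is from being monotone, and show that this defect is contracted.

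The contributions of the paper are as follows.

- A threshold strategy is optimal for every $G_1$ if $G_2$ has a non-increasing density, and for every $G_2$ if $G_1$ has an increasing failure rate (Theorem 4.4).
- For general laws the Lin–Kumar theorem is false (Theorem 5.5).

The first result concerns the model above, in which server 1 does not idle. The second holds whether or not idling is allowed. We do not characterise all pairs $(G_1,G_2)$ for which thresholds are optimal.

Section 2 introduces the penalised equation. Section 3 constructs optimal stationary strategies for arbitrary service laws, Section 4 proves the threshold property, and Section 5 contains the counterexample.

## 2. Preliminaries

The following assumptions are in force throughout.

**(A1)** $G_1$ and $G_2$ have finite second moments.

**(A2)** $\lambda<1/m_1+1/m_2$.

Put $\bar G(a)=G_1((a,\infty))$ and $a^*=\sup\{a:\bar G(a)>0\}$. The state space is $E=\{0\}\cup(\mathbb N\times[0,a^*))$, and $E_2$ is the set of states with $n\ge2$. We call $n$ the *level* of a state. Under $\mathbb P_x$, $X$ is the uncontrolled M/G/1 process started at $x$; it may be unstable. Let $S$ have law $G_2$ and be independent of $X$. For $\alpha>0$ define the commuting operators
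$$R_\alpha f(x)=\mathbb E_x\int_0^\infty e^{-\alpha t}f(X_t)\,dt,\qquad Kf(x)=\mathbb E_x\big[e^{-\alpha S}f(X_S)\big],$$
and the constants $\gamma=\mathbb Ee^{-\alpha S}<1$ and $s_\alpha=(1-\gamma)/\alpha\le m_2$.

For $x\in E_2$ let $\sigma$ be the first time at which $n_t=1$, so that $X_\sigma=(1,0)$. With the convention $(1,0)-1=0$, the process $(X_t-1)_{t\le\sigma}$ is the process started at $x-1$ and run until it empties.

Let $q=R_\alpha n$ be the potential of the running cost. Since $q(1,0)-q(0)=\alpha q(0)/\lambda\in[0,1/\alpha]$, the preceding observation gives $0\le q(x)-q(x-1)\le1/\alpha$ on $E_2$. For $\beta>0$ and bounded Borel $u$, set
$$\mathcal T_\beta u=\beta R_{\alpha+\beta}\big[u+(\varphi_u-u)^+1_{E_2}\big],\qquad \varphi_u(x)=q(x)-q(x-1)-s_\alpha+Ku(x-1).$$
This operator is monotone and is a contraction in the supremum norm, with modulus $\beta/(\alpha+\beta)$. As $Kq\le q$, it preserves the set of functions with $0\le u\le q\wedge\frac1{\alpha(1-\gamma)}$. Let $u=u_\beta$ be its fixed point, and define
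$$V=q-u,\qquad U=s_\alpha+q-Ku,\qquad \Delta(x)=U(x-1)-V(x),\qquad D=\Delta(1,0),$$
$$\Lambda=\beta\Delta^-1_{E_2},\qquad \kappa(x)=\gamma+K\Lambda(x-1)\quad(x\in E_2).$$
Here $\Delta$ is defined on $E_2\cup\{(1,0)\}$, and $\Delta^\pm$ are its positive and negative parts. We have $V\ge0$, and $\Delta=u-\varphi_u$ on $E_2$. Hence $u=R_{\alpha+\beta}(\beta u+\Lambda)$, that is,
$$u=R_\alpha\Lambda. \tag{2.1}$$
Informally, $V$ is the optimal cost when transfers are allowed only at the points of a Poisson process of rate $\beta$. Then $\Delta$ is the loss from transferring now, $\Lambda$ is the rate of loss from waiting, and $\kappa$ is the rate of cost of postponing a transfer.

**Lemma 2.1.** *For $x\in E_2$ and any stopping time $\tau\le\sigma$,*
$$\Delta(x)=\mathbb E_x\Big[\int_0^\tau e^{-\alpha t}(\Lambda-\kappa)(X_t)\,dt+e^{-\alpha\tau}\Delta(X_\tau)\Big], \tag{2.2}$$
$$\Delta(x)=\mathbb E_x\Big[\int_0^\tau e^{-(\alpha+\beta)t}(\beta\Delta^+-\kappa)(X_t)\,dt+e^{-(\alpha+\beta)\tau}\Delta(X_\tau)\Big]. \tag{2.3}$$
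*Moreover $\Delta\le D^+$, the function $\Delta(n,\cdot)$ is right-continuous, $U\ge V$, and*
$$D=s_\alpha+\mathbb E_0\int_0^Se^{-\alpha t}\Lambda(X_t)\,dt-\frac{\alpha V(0)}{\lambda}. \tag{2.4}$$

*Proof.* By (2.1), $V=R_\alpha(n-\Lambda)$ and $U=R_\alpha(1-\gamma+n-K\Lambda)$. Applying Dynkin's formula to $U(X_t-1)$ and to $V(X_t)$ and subtracting gives (2.2). Raising the discount rate by $\beta$ adds $\beta\Delta$ to the integrand, and $\Lambda+\beta\Delta=\beta\Delta^+$ on $E_2$. This gives (2.3).

Taking $\tau=\sigma$ in (2.3) yields $\Delta\le\max\big(\frac\beta{\alpha+\beta}\sup\Delta^+,D\big)$, so $\Delta\le D^+$.

Taking $\tau$ in (2.2) to be the first arrival or completion, and writing $\omega(a)=e^{-(\alpha+\lambda)a}$, we get for $n\ge2$
$$\omega(a)\bar G(a)\Delta(n,a)=\int_a^{a^*}\omega(s)\bar G(s)\big[\lambda\Delta(n+1,s)+(\Lambda-\kappa)(n,s)\big]ds+\Delta(n-1,0)\int_{(a,\infty)}\omega\,dG_1. \tag{2.5}$$
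This proves right-continuity. Finally,
$$U(y)-V(y)=\mathbb E_y\int_0^Se^{-\alpha t}(1+\Lambda(X_t))\,dt,\qquad V(1,0)=V(0)+\alpha V(0)/\lambda,$$
which gives the last two claims. ∎

For a given strategy, let $\xi_j$ be the state from which the $j$-th transfer is made. Define the regret up to time $\tau$ by
$$\mathrm{Reg}(\tau)=\mathbb E\Big[\int_0^\tau e^{-\alpha t}\Lambda(X_t)1_{\{\text{server 2 free}\}}\,dt+\sum_{\tau_j\le\tau}e^{-\alpha\tau_j}\Delta(\xi_j)\Big].$$

**Lemma 2.2.** *For every strategy, $J_\alpha(x,\pi)=V(x)+\mathrm{Reg}(\infty)$. For every finite stopping time $\tau$,*
$$\mathbb E\Big[\int_0^\tau e^{-\alpha t}N_t\,dt+e^{-\alpha\tau}V(X_\tau)\Big]\le V(x)+\mathrm{Reg}(\tau). \tag{2.6}$$

*Proof.* Put
$$W(y,s)=\mathbb E_y\Big[\int_0^se^{-\alpha t}(1+n_t)\,dt+e^{-\alpha s}V(X_s)\Big]=V(y)+\mathbb E_y\int_0^se^{-\alpha t}(1+\Lambda(X_t))\,dt.$$
Then $W(y,s)\ge V(y)$ and $\mathbb EW(y,S)=U(y)$. Let $Y_t=V(X_t)$ when server 2 is free, and $Y_t=W(X_t,s)$ when its remaining service time is $s$. Enlarge the filtration by revealing each service time of server 2 once that service has begun. The process
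$$e^{-\alpha t}Y_t+\int_0^te^{-\alpha s}\big(N_s-\Lambda(X_s)1_{\{\text{server 2 free}\}}\big)ds-\sum_{\tau_j\le t}e^{-\alpha\tau_j}\Delta(\xi_j)$$
is a martingale. Between transfers this follows from the formulae for $V$ and $W$, and at a transfer the conditional mean of the jump of $Y$ is $\Delta(\xi_j)$.

The martingale is dominated by an integrable variable, because $V$ grows linearly in $n$, and both $n_t$ and the number of transfers by time $t$ are at most $n_0+A_t$. Optional stopping completes the proof. ∎

**Lemma 2.3.** *For fixed $\alpha$, the function $V=V_\beta$ decreases to a limit $V^\alpha_\infty$ as $\beta\to\infty$, and $J_\alpha(x,\pi)\ge V^\alpha_\infty(x)$ for every strategy.*

*Proof.* If $\beta'\le\beta$, then $u_\beta=R_{\alpha+\beta'}(\beta'u_\beta+\Lambda_\beta)\ge\mathcal T_{\beta'}u_\beta$, so $u_\beta\ge u_{\beta'}$. Let $u_\infty$ be the bounded limit. For $\beta\ge\beta'$,
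$$R_{\alpha+\beta}\Lambda_\beta=u_\beta-\beta R_{\alpha+\beta}u_\beta\le u_\infty-\beta R_{\alpha+\beta}u_{\beta'}=u_\infty-u_{\beta'}+R_{\alpha+\beta}\Lambda_{\beta'}.$$
Letting $\beta\to\infty$ and then $\beta'\to\infty$ shows that $R_{\alpha+\beta}\Lambda_\beta\to0$ boundedly and pointwise. By (2.3),
$$\Delta_\beta^-(x)\le\beta^{-1}+KR_{\alpha+\beta}\Lambda_\beta(x-1)+|D_\beta|\,\mathbb E_xe^{-\beta\sigma}\longrightarrow0 .$$
The functions $\Delta_\beta$ are uniformly bounded, so the claim follows from Lemma 2.2 and dominated convergence. ∎

We also need bounds which are uniform in $\alpha$ and $\beta$. Let $r(a)$ be the mean residual service time of server 1 at age $a$. Put $Z(0)=0$ and $Z(n,a)=n-1+r(a)/m_1$. Then $m_1Z(X_t)$ is the conditional expected work in station 1. Hence $\mathbb EZ(X_t)\le Z(X_0)+\lambda t$ under every strategy.

**Lemma 2.4.** *There are $\varepsilon\in(0,1]$ and $C_0\ge1$ such that*
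$$\mathbb E_yZ(X_S)\le Z(y)+1-\varepsilon+C_0\,\mathbb P_y(X_S=0),\qquad y\in E. \tag{2.7}$$
*For any such pair put $B=\frac2\varepsilon(Z+C_0)1_{E_2}$. If $D\ge0$ and $\beta\ge2\lambda/\varepsilon$, then $\Lambda\le B$ and $\kappa\le B$ on $E_2$.*

*Proof.* Let $I$ be the idle time of server 1 in $[0,S]$. By (A2), $\varepsilon_0=1-m_2(\lambda-1/m_1)$ is positive, and
$$\mathbb E_yZ(X_S)=Z(y)+1-\varepsilon_0+\mathbb E_yI/m_1 .$$
An empty station stays empty for a time $M$ with probability $e^{-\lambda M}$. Therefore
$$\mathbb E_yI\le\mathbb E(S-M)^++Me^{\lambda M}\,\mathbb P_y(X_S=0),$$
and a large $M$ gives (2.7).

By (2.7), $1+\mathbb E_{x-1}B(X_S)\le B(x)-1$ on $E_2$. With $\chi=\sup(\Lambda-B)^+<\infty$, it follows that $\kappa\le B-1+\gamma\chi$. Let $\zeta$ be an independent exponential variable of rate $\beta$. As $D\ge0$, (2.3) gives
$$\Lambda(x)\le\mathbb E_x[\kappa(X_\zeta);\zeta<\sigma]\le B(x)+\frac{2\lambda}{\varepsilon\beta}-1+\gamma\chi\le B(x)+\gamma\chi .$$
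Hence $\chi=0$. ∎

## 3. Existence of optimal strategies

We use sequences $(\alpha_k,\beta_k)$ of two kinds, and index the objects of Section 2 by $k$.

- For the discounted problem, $\alpha_k=\alpha$ and $\beta_k\to\infty$.
- For the average problem, $\alpha_k\downarrow0$, and $\beta_k\ge\alpha_k^{-3}$ is so large that $V_k(0)\le V^{\alpha_k}_\infty(0)+1$.

Passing to a subsequence, we may assume that $g_k=\alpha_kV_k(0)$ converges to some $g\in[0,\infty]$ and that one of two cases occurs.

*Case (i): $D_k\le0$ for all $k$.* Then $\Delta_k\le0$, and we set $\Delta_*=0$.

*Case (ii): $D_k>0$ for all $k$.* By Lemma 2.4, (2.4) and (A1), the sequence $D_k$ is bounded, and $-B/\beta_k\le\Delta_k\le D_k$ for large $k$. Since $\bar G(s)r(s)\le m_1$, for each $n$ the first term on the right of (2.5) is Lipschitz in $a$, uniformly in $k$. Along a further subsequence, therefore, $D_k\to D_*$ and $\Delta_k\to\Delta_*$ pointwise. The limit $\Delta_*$ is non-negative and right-continuous in $a$.

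In both cases the set $\Gamma_*=\{x\in E_2:\Delta_*(x)=0\}$ defines a stationary strategy $\pi_*$.

**Theorem 3.1.** *For a sequence of the first kind, $\pi_*$ minimises $J_\alpha(x,\cdot)$ for every $x$. For a sequence of the second kind, $\pi_*$ minimises $J$, and $J(\pi_*)=g$.*

*Proof.* Use the strategy $\pi_*$. In case (i), $\mathrm{Reg}_k(\tau)\le0$ for every $\tau$. In case (ii), whenever server 2 is left free with $X_t\in E_2$, we have $\Delta_*(X_t)>0$, so $\Lambda_k(X_t)=0$ for large $k$. Also $\Delta_k^+(\xi_j)\to0$ boundedly.

In the discounted problem, dominated convergence with the bound $\Lambda_k\le B$ gives $\limsup_k\mathrm{Reg}_k(\infty)\le0$. Lemmas 2.2 and 2.3 then prove the first claim.

In the average problem, the Abelian inequality and Lemma 2.3 give, for every strategy $\pi$,
$$J(\pi)\ge\limsup_k\alpha_kJ_{\alpha_k}(0,\pi)\ge g. \tag{3.1}$$
It remains to show that $J(\pi_*)\le g$, and we may assume $g<\infty$.

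Let $t'$ be the first time $s\ge t$ at which $X_s=0$ or $a_s=0$. The variable $(t'-t)^2$ is at most the sum of the squares of the service times started at server 1 by time $t$. Hence $\mathbb E(t'-t)=O(\sqrt t)$ and $\mathbb En_{t'}\le\mathbb EN_t+O(\sqrt t)$. By (A1), both $\int_0^{t'}B(X_s)\,ds$ and the number of transfers by time $t'$ are integrable. So $\limsup_k\mathrm{Reg}_k(t')\le0$.

By Lemma 2.1, for $n\ge2$,
$$V(n,0)=U(n-1,0)-\Delta(n,0)\ge V(n-1,0)-D^+ ,$$
and $V(1,0)\ge V(0)$. Thus $V(X_{t'})\ge V(0)-D^+n_{t'}$, and (2.6) gives
$$\mathbb E\int_0^{t'}e^{-\alpha_ks}N_s\,ds\le g_k\,\mathbb Et'+D_k^+\,\mathbb En_{t'}+\mathrm{Reg}_k(t').$$
Letting $k\to\infty$, we obtain for a constant $C$ and all $t\ge1$
$$\int_0^t\mathbb EN_s\,ds\le gt+C\sqrt t+C\,\mathbb EN_t. \tag{3.2}$$
Since $\mathbb EN_s\ge\mathbb EN_t-\lambda(t-s)$ for $s\le t$, the left side is at least $(\mathbb EN_t)^2/(2\lambda)$. Therefore $\mathbb EN_t=O(\sqrt t)$, and (3.2) yields $J(\pi_*)\le g$. ∎

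## 4. Optimal control when one of the service laws is monotone

We consider two alternative assumptions.

**(B1)** $G_2$ has a non-increasing density $f$ on $(0,\infty)$.

**(B2)** $G_1$ has an increasing failure rate, that is, $\bar G$ is log-concave.

Assumption (B1) covers exponential and hyperexponential laws, all laws with decreasing failure rate, and uniform laws on $(0,b)$. Assumption (B2) covers exponential, Erlang, uniform and deterministic laws.

Let $\tilde X$ be the *free* process on $\mathbb Z\times[0,a^*)$, in which server 1 never stops and the level may become negative. We identify the state $0$ with $(0,0)$. Then $\tilde X$ agrees with $X$ until $X$ empties. Unlike $X$, it commutes with the shifts $x\mapsto x\pm1$. The next lemma uses this symmetry; its proof is a resolvent version of the usual argument with Kato's inequality.

**Lemma 4.1.** *Consider a Markov process on a space with a map $\iota\mapsto\iota-1$ that commutes with its semigroup. Define $\tilde R_\alpha$ and $\tilde K$ for this process as in Section 2. If bounded non-negative functions $v_\Delta,v_\Lambda,v_\kappa$ satisfy*
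$$v_\Delta\le\tilde R_{\alpha+\beta}(\beta v_\Delta-v_\Lambda+v_\kappa),\qquad v_\kappa(\iota)\le\tilde Kv_\Lambda(\iota-1), \tag{4.1}$$
*then $v_\Delta=0$.*

*Proof.* Let $\psi=\beta v_\Delta-v_\Lambda+v_\kappa$. By the resolvent identity,
$$\beta\tilde R_\alpha v_\Delta\le\beta\tilde R_\alpha\tilde R_{\alpha+\beta}\psi=\tilde R_\alpha\psi-\tilde R_{\alpha+\beta}\psi\le\tilde R_\alpha\psi-v_\Delta .$$
Cancelling $\beta\tilde R_\alpha v_\Delta$ leaves
$$v_\Delta+\tilde R_\alpha v_\Lambda\le\tilde R_\alpha v_\kappa\le(\tilde K\tilde R_\alpha v_\Lambda)(\cdot-1)\le\gamma\sup\tilde R_\alpha v_\Lambda .$$
As $\gamma<1$, both terms on the left vanish. ∎

**Proposition 4.2.** *Under (B1), if $D>0$ then $\Delta(x+1)\le\Delta(x)$ for all $x\in E_2$.*

*Proof.* For $x\in E_2$ put
$$v_\Delta(x)=(\Delta(x+1)-\Delta(x))^+,\quad v_\Lambda(x)=(\Lambda(x)-\Lambda(x+1))^+,\quad v_\kappa(x)=(\kappa(x)-\kappa(x+1))^+ ,$$
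and let these functions vanish at levels $n\le1$. We verify (4.1) for $\tilde X$. Since $\Lambda=\beta\Delta^-$ on $E_2$, we have there
$$\beta v_\Delta(x)-v_\Lambda(x)=\beta\big(\Delta^+(x+1)-\Delta^+(x)\big)^+\ge0 .$$

Start $X$ at $x\in E_2$. Up to time $\sigma$, $X+1$ is the process started at $x+1$, and $X_\sigma+1=(2,0)$. Subtract the two instances of (2.3) with this time $\sigma$, and use $\Delta(2,0)\le D$. We get
$$\Delta(x+1)-\Delta(x)\le\mathbb E_x\int_0^\sigma e^{-(\alpha+\beta)t}(\beta v_\Delta-v_\Lambda+v_\kappa)(X_t)\,dt .$$
The integrand is non-negative on the whole state space of $\tilde X$, so the first inequality in (4.1) follows.

For the second, couple the processes started at $x-1$ and at $x$ so that they differ by one level until the time $\sigma_0$ at which the former empties. At times $t<\sigma_0$ the difference of their values of $\Lambda$ is at most $v_\Lambda(\tilde X_t)$, where $\tilde X_0=x-1$. At time $\sigma_0$ they are at $0$ and $(1,0)$.

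The process started at $0$ waits for an independent exponential time $\zeta_0$, during which $\Lambda=0$, and then starts from $(1,0)$. Hence, for any non-increasing $w\ge0$,
$$\int_0^\infty w(t)\,\mathbb E_0\Lambda(X_t)\,dt=\int_0^\infty\mathbb Ew(t+\zeta_0)\,\mathbb E_{(1,0)}\Lambda(X_t)\,dt\le\int_0^\infty w(t)\,\mathbb E_{(1,0)}\Lambda(X_t)\,dt .$$
Apply this with $w(t)=e^{-\alpha(\sigma_0+t)}f(\sigma_0+t)$. The times after $\sigma_0$ thus make a non-positive contribution to $\kappa(x)-\kappa(x+1)=K\Lambda(x-1)-K\Lambda(x)$. Therefore $v_\kappa(x)\le\tilde Kv_\Lambda(x-1)$, and Lemma 4.1 applies. ∎

Under (B2) we order the states totally: $(n,a)\preceq(n',a')$ if $n<n'$, or if $n=n'$ and $a\ge a'$.

**Proposition 4.3.** *Under (B2), if $D>0$ then $\Delta$ is non-increasing on $E_2$ with respect to $\preceq$.*

*Proof.* On $[0,a^*)$ the law $G_1$ has a non-decreasing hazard rate $h$. Suppose first that $G_1$ has an atom at $a^*$.

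Drive the processes started at different states by the same arrivals and the same unit Poisson measure on $(0,\infty)^2$. A service of age $a$ ends at time $t$ if this measure has a point $(t,z)$ with $z\le h(a)$, or if the age reaches $a^*$. Of two copies at the same level, the older completes whenever the younger does. A completion leads to the largest state of the level below. Hence this coupling preserves $\preceq$, both for $X$ and for $\tilde X$. Moreover $\tilde X_t\preceq X_t$ when both start at the same state.

Consider order intervals $\iota=[x,x']$ with $x\preceq x'\preceq x+1$. Moving both endpoints by $\tilde X$ gives a Markov process $\iota_t$ of such intervals, which commutes with the shift. Define, with all variations taken over $\iota\cap E_2$:

- $v_\Delta(\iota)$, the positive variation of $\Delta$;
- $v_\Lambda(\iota)$, the negative variation of $\Lambda$;
- $v_\kappa(\iota)$, the negative variation of $\kappa$.

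By (2.5) and $\bar G(a^*-)>0$, the function $v_\Delta$ is bounded. The positive variation of $\Delta^+$ equals $v_\Delta-v_\Lambda/\beta$, so $v_\Lambda$ is bounded too.

Take $x_1\preceq\dots\preceq x_m$ in $\iota\cap E_2$, and run the coupled copies of $X$ from the states $x_i-1$ up to time $S$. If the top copy has emptied by then, all copies have coalesced. Otherwise the top copy agrees with its free version, and each of the others lies above its free version. In that case all copies lie, in order, in the interval $(\iota-1)_S$. Since $\Lambda\ge0$ vanishes outside $E_2$, we obtain
$$\sum_i(\kappa(x_i)-\kappa(x_{i+1}))^+\le\tilde Kv_\Lambda(\iota-1).$$
This is the second inequality in (4.1).

Next, (2.3) can be written as
$$D-\Delta(x)=\mathbb E_x\int_0^\sigma e^{-(\alpha+\beta)t}\phi(X_t)\,dt,\qquad \phi=\beta(D-\Delta^+)+\kappa+\alpha D\ge0 .$$
Run the coupled copies from $x_1,\dots,x_m$. At time $t$, those with $\sigma>t$ form a final segment of the list and lie, in order, in $\iota_t\cap E_2$. Along the list, the decreases of $\phi(X_t)1_{\{t<\sigma\}}$ therefore sum to at most $(\beta v_\Delta-v_\Lambda+v_\kappa)(\iota_t)$. This gives the first inequality in (4.1). By Lemma 4.1, $v_\Delta=0$.

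If $G_1$ has no atom at $a^*$, truncate the service times of server 1 at $b<a^*$. The truncated law satisfies (B2) and has an atom at $b$. As $b\uparrow a^*$, the truncated process agrees with $X$ on any fixed time interval with probability tending to one. The bounds and the contraction modulus of $\mathcal T_\beta$ do not depend on $b$. Hence its iterates converge pointwise as $b\uparrow a^*$, and so do $u$, $\Delta$ and $D$. The monotonicity passes to the limit. ∎

**Theorem 4.4.** *Assume (A1), (A2), and either (B1) or (B2). For every $\alpha>0$ there is a threshold strategy which minimises $J_\alpha(x,\cdot)$ for all $x$, and there is a threshold strategy which minimises $J$. Under (B2) the threshold $\theta$ can be taken non-decreasing, with $\theta(a)\le\theta(0)+1$. If $G_1$ is exponential, it can be taken constant.*

*Proof.* Take the strategy $\pi_*$ of Theorem 3.1. In case (i), $\theta\equiv2$. In case (ii), the monotonicity in Proposition 4.2 or 4.3 passes from $\Delta_k$ to $\Delta_*\ge0$. Thus $x\in\Gamma_*$ implies $x+1\in\Gamma_*$. Under (B2), $\Gamma_*$ is an upper set for $\preceq$, which gives the stated form of $\theta$. If $G_1$ is exponential, $\Delta_k(n,a)$ does not depend on $a$. ∎

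## 5. Removal of the assumption on the service laws

We now show that Theorem 4.4 fails when both (B1) and (B2) are dropped. For a large integer $\ell$ put
$$\lambda=\tfrac14,\qquad L=\ell^4,\qquad p=\ell^{-6},\qquad T=\ell^{10},\qquad \eta=\ell^{-9},\qquad \delta=\ell^{-2}.$$
Let $G_1$ give mass $p^3$ to $3$, mass $p$ to each of $4$, $8$ and $L$, and the remaining mass to $2$. Let $G_2$ give mass $\eta$ to $T$ and mass $1-\eta$ to $5$. Then $m_1=2+O(\ell^{-2})$ and $m_2=\ell+O(1)$. In particular $\lambda m_1\le3/4$, and (A1) and (A2) hold.

The idea is as follows. The rare long service at server 2 acts as a large fee per transfer, so the gain from waiting for a completion hardly depends on the queue length. An extra waiting job, however, makes postponement cheaper. It fixes the start of the next service at server 1, so that server 2 becomes free just before an age at which it is optimal to wait anyway.

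We fix a sequence $(\alpha_k,\beta_k)$ of the second kind and omit the index $k$. Positive constants $c,C$ depend on neither $\ell$ nor $k$. All statements hold for large $\ell$ and then for large $k$, and $o(1)$ refers to $k\to\infty$. A property holds "at ages in $H$" if it holds for all $(n,a)\in E_2$ with $a\in H$.

The second moment of $G_1$ is $O(\ell^2)$. The workload of the uncontrolled queue is at most its initial workload plus the workload of a queue started empty, and the latter is stochastically smaller than the stationary workload. The Pollaczek–Khinchine formula therefore gives
$$\mathbb E_yZ(X_t)\le Z(y)+C\ell^2,\qquad \mathbb E_0n_t\le C\ell^2\qquad(t\ge0). \tag{5.1}$$
Since $\lambda<1/m_1$, the proof of Lemma 2.4 also gives $\mathbb E_yZ(X_5)\le Z(y)+5e^{5\lambda}\mathbb P_y(X_5=0)$. So (2.7) holds with $\varepsilon=1/2$ and $C_0=5e^{5\lambda}$. Consequently, if $D\ge0$, then on $E_2$
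$$\Lambda,\ \kappa,\ \beta\Delta^-\ \le\ C(n+r(a))\ \le\ C(n+L), \tag{5.2}$$
and the middle term is at most $Cn$ for $a<2$.

**Lemma 5.1.** *Let $b\le b''<b'\le L$, and let $G_1$ have no atom in $(b,b')$. Suppose that $\kappa\ge\kappa_0$ at ages in $(b'',b')$, where $\kappa_0(b'-b'')\ge2D^+$. Then $\Delta\le0$ at ages in $[b,b'']$. At ages in $[b,b''-0.1]$,*
$$\Lambda(x)\ge\mathbb E_x\big[e^{-\alpha\zeta}\kappa(X_\zeta);\ \zeta<0.1\big], \tag{5.3}$$
*where $\zeta$ is an independent exponential variable of rate $\beta$.*

*Proof.* Use (2.2), stopping when $\Delta(X_t)\le0$ or when the age reaches $b'$. Before that time $\Lambda=0$. In the first case the terminal value is non-positive, by right-continuity. In the second it is at most $D^+$, while the integral of $e^{-\alpha t}\kappa$ is at least $D^+$. Hence $\Delta\le0$. Now (2.3) with $\tau=0.1$ gives (5.3). ∎

**Lemma 5.2.** *We have $c\ell^3\le D\le C\ell^3$. Moreover $\Delta\le0$ at ages in $[3,3.6]$, and $\Lambda\ge cL$ at ages in $[3,3.5]$.*

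*Proof.* If $D\ge0$, then (2.4), (5.1) and Lemma 2.4 give $D\le Cm_2\ell^2$. So $D^+\le C\ell^3$ in any case. Since $\kappa\ge\gamma\ge1/2$, Lemma 5.1 applies with $(b,b'',b')=(8,L/2,L)$.

Start at an age in $[8,L/4]$, and apply (5.3) and the inequality
$$\kappa(x)\ge\gamma+(1-\eta)e^{-5\alpha}\,\mathbb E_{x-1}\Lambda(X_5)$$
alternately, $\lfloor L/100\rfloor$ times each. The age stays below $L/3$. In each round the level loses one and gains at least a Poisson number with mean $5/4$. With probability at least $c$, the level at the end of every round is therefore at least its initial value. Each round contributes $1-o(1)$, and $(1-\eta)^L\ge1/2$. Hence
$$\Lambda\ge cL\quad\text{at ages in }[8,L/4]. \tag{5.4}$$

By (5.1), the uncontrolled queue started empty begins on average at least $cT$ services by time $T-L$. Each has length $L$ with probability $p$, and with probability at least $c$ a job arrives during its first 8 time units. By (5.4), the expectation in (2.4) is at least $c\,\eta TpL^2=c\ell^3$. Also $\alpha V(0)\le\alpha q(0)\le C\ell^2$. Thus $D\ge c\ell^3$.

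A service with age in $[3,4)$ has length $L$ with probability $1/3$, and with probability at least $c$ a job arrives in the next 5 time units. So (5.4) gives $\kappa\ge cL$ at ages in $[3,4)$. Lemma 5.1 with $(b,b'',b')=(3,3.6,4)$ gives the remaining claims. ∎

We are therefore in case (ii) of Section 3, and (5.2) holds.

**Lemma 5.3.** *We have $\Delta(2,0)\ge D-C$. For $a\in(3-\delta,3)$,*
$$\kappa(2,a)\ge1+c\ell^{-2},\qquad \kappa(3,a)\le1+C\ell^{-5}.$$

*Proof.* Start from $(1,a)$. With probability at least $cp$, all of the following happen: the current service ends at age 4; the first arrival occurs in the time interval $(1.5,2)$ and has service time $L$; and another job arrives before time 5. Then $X_5\in E_2$ has age in $(3,3.5)$. By Lemma 5.2, $\kappa(2,a)\ge\gamma+cpL$, which gives the bound on $\kappa(2,a)$.

Next let $x=(n,a')$ with $2\le n\le\ell$ and $a'<2$. Stop at $\sigma$, or earlier if a service survives age 2. Up to this time $\tau$, the queue is an M/D/1 queue with load $1/2$. Hence $\mathbb E_x\int_0^\tau n_t\,dt\le Cn^2$ and $\mathbb P_x(\tau<\sigma)\le Cnp$. By (2.2), (5.2) and $Dp\le1$,
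$$\Delta(n,a')\ge D-Cn^2\ge D/2 .$$
In particular $\Delta(2,0)\ge D-C$.

Now let $2\le n\le\ell$ and $a'\in(4-\delta,4)\cup(8-\delta,8)$. Stop at the first arrival or when the age reaches the next atom. At that atom the service ends with conditional probability at least $1/3$. So (2.2) and (5.2) give
$$\Delta(n,a')\ge D/8-C\delta L-o(1)>0 .$$
We conclude that $\Lambda(n,a')=0$ for all $n\le\ell$ and all $a'$ in
$$H=[0,2)\cup(4-\delta,4)\cup(8-\delta,8).$$

Finally, start from $(2,a)$ and put $z=3-a$. The current service ends at age 3 with probability at most $p^2$. If it does not, there are three possibilities.

1. It is still in progress at time 5, with age $8-z$.
2. It ends at time $1+z$, and the next service is in progress at time 5, with age $4-z$.
3. It ends at time $1+z$, and the next service ends between times $3+z$ and 5. Any service in progress at time 5 then has age below 2.

In each case $\Lambda(X_5)=0$ unless $A_5>\ell-2$. By (5.1) and (5.2),
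$$\kappa(3,a)\le1+Cp^2L+C\,\mathbb E[L+A_5;\,A_5>\ell-2]+C\eta L\le1+C\ell^{-5}.\qquad∎$$

Let $\nu=p^2/(3+p^2)$ be the probability that a service which survives age 2 ends at age 3. Note that $\nu D\le C\ell^{-9}$.

**Proposition 5.4.** *There are a non-empty open interval $I\subset(3-\delta,3)$ and $\delta_1>0$ such that, for all large $k$ and all $a\in I$,*
$$\Delta(2,a)\le0,\qquad \delta_1\le\Delta(3,a)\le\nu D .$$

*Proof.* Let $a=3-z\in(3-\delta,3)$. In (2.2), stop when $\Delta(X_t)\le0$ or when the age reaches 3. Since $\Delta\le0$ at age 3, a positive terminal value requires a completion. Hence $\Delta(n,a)\le\nu D$ for all $n\ge2$.

Starting from $(3,a)$, stop instead at the first arrival or at age 3. Lemma 5.3 and (5.2) give, for $z\le\nu D$,
$$\Delta(3,a)\ge e^{-\lambda z}\nu(D-C)-z(1+C\ell^{-5})-o(1)\ge\nu D(1-C\ell^{-3})-z. \tag{5.5}$$

Suppose that $\Delta(2,a)>0$. Let $b\le3$ be the first age after $a$ with $\Delta(2,b)\le0$. Stopping at the first arrival or at age $b$ gives
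$$\Delta(2,a)\le\int_a^be^{-(\alpha+\lambda)(s-a)}\big[\lambda\Delta(3,s)-\kappa(2,s)\big]ds+1_{\{b=3\}}\,e^{-(\alpha+\lambda)z}\,\nu D .$$
The bracket is at most $-(1+c\ell^{-2})$. Therefore $b=3$ and
$$z(1+c\ell^{-2})<\nu D. \tag{5.6}$$

Recall that $D\to D_*$. For a small constant $c_1>0$, let $I$ be the set of ages $3-z$ with
$$(1-c_1\ell^{-2})\,\nu D_*<z<(1-\tfrac12c_1\ell^{-2})\,\nu D_* .$$
For large $k$, (5.6) fails on $I$, so $\Delta(2,a)\le0$ there. The right side of (5.5) is bounded away from zero on $I$. ∎

**Theorem 5.5.** *For the above data and all sufficiently large $\ell$, every threshold strategy $\pi$ satisfies $J(\pi)>\min J$.*

*Proof.* Let $\pi$ be a threshold strategy with set $\Gamma$. A *cycle* begins when a job arrives at an empty system, and ends when the system is next empty. We first show that each cycle contributes to the non-negative terms of $\mathrm{Reg}(\infty)$ an expected amount at least $\delta_2$, discounted to the start of the cycle. Here $\delta_2>0$ does not depend on $k$.

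*Suppose that $(2,a_0)\notin\Gamma$ for some $a_0\in I$.* As $\Gamma$ is closed under decreasing limits, there is $b\in I$ with $b>a_0$ such that $\{2\}\times[a_0,b]$ is disjoint from $\Gamma$. With positive probability, the second job of the cycle arrives when the first service has an age $a\in[a_0,(a_0+b)/2]$. Server 2 then stays free until the next arrival or until age $b$; call this duration $\tau$. By (2.2), (5.2) and Proposition 5.4,
$$\mathbb E_{(2,a)}\int_0^\tau e^{-\alpha t}\Lambda(X_t)\,dt\ge(1-\lambda\nu D)\,\mathbb E_{(2,a)}\int_0^\tau e^{-\alpha t}dt-o(1).$$
The right side is bounded away from zero.

*Otherwise $\{2,3\}\times I\subset\Gamma$.* The following sequence of events has positive probability.

1. The first service of the cycle has length 4.
2. The second job arrives at a time $t_0$ when the age is in $I$. It is transferred at once, and its service time is 5.
3. The third job arrives at time $t_0+5-a'$ for some $a'\in I$. By then station 1 is empty, and this job has service time at least 3.
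4. Exactly two more jobs arrive before time $t_0+5$.

At time $t_0+5$ server 2 becomes free and $X=(3,a')\in\Gamma$. The resulting transfer contributes $\Delta(3,a')\ge\delta_1$. This proves the claim about cycles.

The expected busy time of server 1 in $[0,t]$ is at most $3t/4$. If $X_s=0$ and no job arrives in $(s,s+T]$, then the system is empty at time $s+T$. Hence the expected discounted number of cycles is at least $\lambda e^{-(\alpha+\lambda)T}/(4\alpha)$.

The only negative terms in $\mathrm{Reg}(\infty)$ are $-e^{-\alpha\tau_j}\Delta^-(\xi_j)$. Both $n_t$ and the number of transfers by time $t$ are at most $A_t$. By (5.2), the expected total size of these terms is thus $O(\alpha^{-2}\beta^{-1})=o(1)$. It follows that $\liminf_k\alpha_k\mathrm{Reg}_k(\infty)>0$. By the first inequality in (3.1), Lemma 2.2 and Theorem 3.1,
$$J(\pi)\ge g+\liminf_k\alpha_k\mathrm{Reg}_k(\infty)>g=\min J .\qquad∎$$

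**Remark 5.6.** At ages in $I$, the optimal strategy $\pi_*$ uses server 2 when one job is waiting but leaves it free when two are waiting. Since $\pi_*$ never idles server 1, threshold strategies remain suboptimal in any larger class of strategies which allows idling.
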